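\documentclass[twocolumn,amsmath,amssymb,nofootinbib]{revtex4-1}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}
\newcommand{\non}{\nonumber}
\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hu}{\widehat{U}}
\newcommand{\hw}{\widehat{W}}
\newcommand{\hv}{\widehat{V}}
\newcommand{\hh}{\widehat{H}}
\newcommand{\Rtt}{R_{\hat t\hat t}}

\begin{document}

\title{Lower bounds on the proper time of fall inside a distorted black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study how short the fall through the interior of a distorted black hole can be made at a fixed horizon area $A$. Earlier calculations followed a particle along a symmetry axis and found that this time can be arbitrarily small. We take all observers into account. We consider 5-dimensional stationary black holes with a spherical horizon and $\mathbb{R}\times U(1)\times U(1)$ symmetry, and allow for rotation, an electromagnetic field, and a distortion of any strength. We prove that the longest proper time $T_{\max}$ obeys $A\leq2\pi^2T_{\max}^3$, with equality only for the Schwarzschild-Tangherlini interior. We also prove that an observer who enters at the polar angle $\theta$ can survive for a time of at least $cA^{1/3}\sin^{5/3}\theta$, where $c>0$ is a universal constant. Thus, the singularity can approach the horizon only near the symmetry axes. An explicit family of vacuum solutions shows that there it does. The corresponding bounds for 4-dimensional black holes are derived as well.
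\end{abstract}

\maketitle

\section{INTRODUCTION}

Theories with extra dimensions have motivated an extensive search for higher-dimensional black holes (for a review see \cite{ER}). Most of the known exact solutions in five dimensions have three commuting Killing vectors, and they can be written in the generalized Weyl form \cite{Emp} or in its stationary extension \cite{Har}. This form also allows one to describe a black hole which is not isolated. Following Geroch and Hartle \cite{GH}, one leaves the surrounding matter out of the solution and keeps only its gravitational field near the horizon. The result is called a distorted black hole.

The distortion propagates through the horizon and changes the interior. Frolov and Shoom studied this effect for 4-dimensional static vacuum black holes \cite{FS}. Abdolrahimi, Shoom, and Page constructed the distorted 5-dimensional Schwarzschild-Tangherlini black hole and analyzed its interior \cite{ASP}. They found a duality between the horizon and the stretched singularity, and they calculated the proper time of free fall along the two symmetry axes for dipole and quadrupole distortions. At a fixed horizon area this time can be shorter or longer than the undistorted one, and it can be arbitrarily small. They concluded that distortion can bring the singularity close to the horizon.

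This analysis was extended to charged black holes in four \cite{AFS} and five \cite{AS} dimensions, and to a distorted Kerr black hole \cite{Sh}. In these cases the fall ends at the inner horizon. A distorted Myers-Perry black hole was constructed in \cite{AKN}. Ansorg and Hennig showed that the interior of a general 4-dimensional stationary and axisymmetric black hole is a Gowdy space-time, and they derived a universal relation between the areas of its two horizons \cite{AH,HA}.

The calculations of the proper time in \cite{FS,ASP,AFS,AS,Sh} concern particular solutions and are restricted to the axes. However, an observer may leave an axis, and the distance from the horizon to the singularity is measured by the {\em longest} world line. For spherically symmetric black holes, Burnett bounded the length of such world lines from above in terms of the horizon area \cite{Bur}. To our knowledge, no lower bound is known for distorted black holes.

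The main goal of this paper is to derive lower bounds which hold for all the distortions at once. Let $R_o$ be the area radius of the horizon, let $T(\theta)$ be the maximal proper time available to an observer who enters at the polar angle $\theta$, and let $T_{\max}$ be its supremum. For the 5-dimensional interiors defined in Section II we prove that
\be\label{intro}
T_{\max}\geq R_o\,,\qquad T(\theta)\geq c\,R_o\sin^{5/3}\theta\,.
\ee
The first bound is sharp, and only the undistorted interior saturates it. The constant $c>0$ in the second one does not depend on the black hole. Our derivation does not use an explicit solution. It borrows two ideas from other problems: a renormalized energy of an axisymmetric surface, as in the area--angular momentum inequalities \cite{HAC,Hol}, and monotonicity along null rays, as for the C-energy of cylindrical waves \cite{Th}.

The paper is organized as follows. In Section II, we describe the interior and define the proper times. In Section III, we average the Einstein equations over the polar angle. The sharp bound is derived in Section IV, and the bound at a given point of the horizon in Section V. In Section VI, we construct vacuum black holes for which $T(0)/R_o\to0$. Section VII contains a summary and discussion. Technical steps are collected in the appendices.

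The speed of light and the gravitational constant are set to one, and the signature is mostly plus. A comma denotes a partial derivative.

\section{Interior of a distorted black hole}

\subsection{Metric}

We treat four and five dimensions together. The dimension is $n+3$, where $n=1,2$, and the horizon surface has the topology $S^{n+1}$. The interior metric has the form
\ba\label{met}
ds^2&=&\alpha^2(-d\psi^2+d\theta^2)+N^2dt^2\non\\
&+&H_{ij}(d\phi^i+\Omega^idt)(d\phi^j+\Omega^jdt)\,,
\ea
where $\psi\in(0,\pi)$, $\theta\in[0,\pi]$, and all the functions depend on $\psi$ and $\theta$ only. The angles $\phi^i=(\phi,\chi)$ have the period $2\pi$. For $n=1$ there is one angle, and we put $\chi\equiv\phi$. Let $G$ be the positive definite matrix of the scalar products of the $n+1$ Killing vectors. With a suitable normalization of $t$,
\be\label{rho}
\varrho:=\sqrt{\det G}=N\sqrt{\det H}=\sin\psi\sin\theta\,.
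\ee
Equations \eq{met} and \eq{rho} give the stationary Weyl form \cite{Har} in prolate spheroidal coordinates, continued through the horizon.

The metric solves the vacuum or the Einstein-Maxwell equations. As usual, the Maxwell field has only the components $F_{\psi I}$ and $F_{\theta I}$, where $I$ labels the Killing directions. A Chern-Simons term is allowed.

We assume that $\psi=0$ is the bifurcation surface of a regular non-degenerate Killing horizon, and that the space-time is smooth for $0<\psi<\pi$, including the axes. Nothing is assumed about the exterior, or about the boundary $\psi=\pi$, which may be a singularity or an inner horizon. Smoothness for $0<\psi<\pi$ is explicit for the static solutions of \cite{FS,ASP,AFS,AS}. For every 4-dimensional vacuum black hole with this symmetry, it follows from Chru\'sciel's global existence theorem for Gowdy space-times (Theorem 6.3 of \cite{Chr}), as explained in \cite{AH}. In the remaining cases it is a hypothesis.

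In particular, our class contains the solution of \cite{ASP},
\ba\label{asp}
ds^2&=&\tan^2\frac{\psi}{2}\,e^{2(\hu+\hw)}dt^2\non\\
&+&\frac{r_o^2}{4}\cos^2\frac{\psi}{2}\Big[e^{2(\hv+\hu+\hw)}(-d\psi^2+d\theta^2)\non\\
&+&4\cos^2\frac{\theta}{2}\,e^{-2\hw}d\chi^2+4\sin^2\frac{\theta}{2}\,e^{-2\hu}d\phi^2\Big]\,,
\ea
with arbitrary multipole moments. Here $\hu$ and $\hw$ are regular solutions of $D_\psi\hu=D_\theta\hu$ and $D_\psi\hw=D_\theta\hw$, where
\be
D_x:=\partial_x^2+\cot x\,\partial_x\,,
\ee
and $\hv$ is given by a line integral.

\subsection{The horizon and the axes}

It is convenient to write
\be\label{lam}
\alpha=e^\sigma\,,\qquad\sqrt{\det H}=n\,e^{n\lambda}\sin\theta\,,
\ee
so that $N=n^{-1}e^{-n\lambda}\sin\psi$. The functions $\sigma$ and $\lambda$ are smooth on the horizon and on the axes. The absence of conical singularities means that
\be\label{axis}
\lim_{\theta\to0}\frac{H_{\phi\phi}}{\alpha^2\sin^2\theta}
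=\lim_{\theta\to\pi}\frac{H_{\chi\chi}}{\alpha^2\sin^2\theta}=1\,.
\ee

The surface gravity $N_{,\psi}/\alpha$ is constant at $\psi=0$. Hence,
\be\label{hor}
e^{\sigma+n\lambda}\big|_{\psi=0}=(R_o/n)^{n+1}\,,
\ee
where $R_o$ is defined by the horizon area, $A=4\pi R_o^2$ for $n=1$ and $A=2\pi^2R_o^3$ for $n=2$. The area element of the horizon is proportional to $\sin\theta$. Thus,
\be
\av{f}:=\frac12\int_0^\pi f\sin\theta\,d\theta
\ee
is the average with respect to the horizon area.

The undistorted black hole of the same area has $\sigma=\lambda=\ln\alpha_o$, where
\be\label{ao}
\alpha_o=\frac{R_o}{n}\cos^{2/n}\frac{\psi}{2}\,,\qquad D_\psi\ln\alpha_o=-\frac1n\,.
\ee
We measure the distortion by
\be
\nu:=\sigma-\ln\alpha_o\,,\qquad\mu:=\lambda-\ln\alpha_o\,.
\ee
According to Eq. \eq{hor},
\be\label{hor2}
(\nu+n\mu)\big|_{\psi=0}=0\,.
\ee

\subsection{Proper time}

The matrix $G$ is positive definite, so motion in the Killing directions can only reduce the proper time. We therefore consider causal curves of the 2-dimensional metric $\alpha^2(-d\psi^2+d\theta^2)$. Let $T(\theta)$ be the supremum of the lengths of such curves which start at the point $(0,\theta)$, and let $T_{\max}:=\sup_\theta T(\theta)$. The interior is globally hyperbolic. Hence, the longest curve between two of its events is a geodesic \cite{HE}, and these suprema are approached by freely falling particles.

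The line of constant $\theta$ has the length
\be\label{tau}
\tau(\theta):=\int_0^\pi\alpha\,d\psi\leq T(\theta)\,.
\ee
The times calculated in \cite{ASP} are $\tau(0)$ and $\tau(\pi)$. For an undistorted black hole all these times are equal to
\be
T_o:=\int_0^\pi\alpha_o\,d\psi=\begin{cases}\pi R_o/2\,,&n=1\,,\\ R_o\,,&n=2\,.\end{cases}
\ee

\section{Averaged Einstein equations}

In this Section we derive two linear ordinary differential equations for the averages $\bar\nu:=\av{\nu}$ and $\bar\mu:=\av{\mu}$, and we show that their sources are non-negative.

For $a=\psi,\theta$ we define
\ba\label{Q}
{\cal Q}_a&:=&\tfrac14\,\mathrm{tr}\,(G^{-1}G_{,a})^2\non\\
&=&(\ln N)_{,a}^2+\tfrac1n(\ln\sqrt{\det H})_{,a}^2+{\cal S}_a+{\cal J}_a\,.
\ea
Here
\be
{\cal S}_a=\tfrac14\,\mathrm{tr}\,(\hh^{-1}\hh_{,a})^2\,,\quad
{\cal J}_a=\frac{H_{ij}\Omega^i_{,a}\Omega^j_{,a}}{2N^2}
\ee
are non-negative, and $\hh=H/(\det H)^{1/n}$. For $n=1$ we have ${\cal S}_a=0$. The components of the Ricci tensor which we need are (see Appendix A)
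\ba
R_{\theta\theta}&=&D_\psi\sigma-\sigma_{,\theta\theta}+\cot\theta\,\sigma_{,\theta}+\csc^2\theta-{\cal Q}_\theta\,,\label{Rhh}\\
R_{\psi\psi}&=&D_\theta\sigma-\sigma_{,\psi\psi}+\cot\psi\,\sigma_{,\psi}+\csc^2\psi-{\cal Q}_\psi\,,\label{Rpp}\\
\alpha^2\Rtt&=&(D_\psi-D_\theta)\ln N+{\cal J}_\psi-{\cal J}_\theta\,,\label{Rtt}
\ea
where $\hat t$ refers to the unit vector $N^{-1}(\partial_t-\Omega^i\partial_i)$. The Maxwell field obeys the null energy condition, and it is shown in Appendix A that
\be\label{ec}
R_{\theta\theta}\geq0\,,\qquad R_{\theta\theta}-\alpha^2\Rtt\geq0\,.
\ee

For any function $f$ which is smooth on the axes,
\be\label{parts}
\av{D_\theta f}=0\,,\quad
2\av{\cot\theta\,f_{,\theta}}=2\av{f}-f|_{0}-f|_{\pi}\,.
\ee
Equations \eq{lam} and \eq{Q} give
\ba
\csc^2\theta-{\cal Q}_\theta&=&\frac1n+\frac{n-1}{n}\csc^2\theta-2\cot\theta\,\lambda_{,\theta}\non\\
&-&n(n+1)\lambda_{,\theta}^2-{\cal S}_\theta-{\cal J}_\theta\,.
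\ea
We substitute this expression into Eq. \eq{Rhh}, take the average, and apply Eq. \eq{parts} to $f=\sigma-\lambda$. Using Eq. \eq{ao} we derive
\be\label{eqY}
D_\psi\bar\nu+2(\bar\nu-\bar\mu)=Y\,,
\ee
where
\ba
Y&:=&\av{n(n+1)\mu_{,\theta}^2+{\cal J}_\theta+R_{\theta\theta}}+{\cal D}\,,\label{Y}\\
{\cal D}&:=&\Big\langle{\cal S}_\theta-\frac{n-1}{n}\csc^2\theta\Big\rangle
+(\sigma-\lambda)|_{0}+(\sigma-\lambda)|_{\pi}\,.\non\\\label{D}
\ea
For $n=1$ the condition \eq{axis} implies ${\cal D}=0$. For $n=2$ it implies ${\cal D}\geq0$, as we prove in Appendix B.

The average of Eq. \eq{Rtt} reads
\be\label{eqX}
nD_\psi\bar\mu=\av{{\cal J}_\psi-{\cal J}_\theta-\alpha^2\Rtt}=X-Y\,,
\ee
where
\be\label{X}
X:=\av{n(n+1)\mu_{,\theta}^2+{\cal J}_\psi+R_{\theta\theta}-\alpha^2\Rtt}+{\cal D}\,.
\ee
According to Eq. \eq{ec}, every term in $X$ and $Y$ is non-negative,
\be
X(\psi)\geq0\,,\qquad Y(\psi)\geq0\,.
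\ee

\section{The longest proper time}

\subsection{A sum rule}

Let us define $w(\psi)$ by $w\sin\psi=\alpha_o/T_o$. Then $w\sin\psi\,d\psi$ is a probability measure, the normalized proper time of the undistorted black hole. We shall express the mean of $\bar\nu$ in this measure through $X$ and $Y$. To do so, we introduce the solutions of
\be\label{adj}
D_\psi h=w\,,\qquad(D_\psi+2)g=w\,,
\ee
which vanish together with their first derivatives at $\psi=\pi$, and we put
\be\label{gxy}
g_X:=\frac{h-g}{n}\,,\qquad g_Y:=g-g_X\,.
\ee
Equations \eq{adj} imply $nD_\psi g_X=2g$.

For $n=2$, let $y=\sin(\psi/2)$. Then $w=1/(4y)$ and $D_\psi=(4y)^{-1}\partial_y\,y(1-y^2)\partial_y$, and we find
\ba
&&h=\ln\frac{1+y}{2y}\,,\qquad g=\frac13h\cos\psi+\frac23y(1-y)\,,\non\\
&&g_Y=y\,(1-y-yh)\,.\label{w5}
\ea
For $n=1$, let $s=\pi-\psi$. Then $w=\pi^{-1}\tan(s/2)$, and
\ba
h&=&\frac1\pi\int_0^s\Big(\frac{x}{\sin x}-1\Big)dx\,,\non\\
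g&=&\frac12h\cos\psi+\frac1\pi\Big(\sin s-s\cos^2\frac s2\Big)\,,\non\\
g_Y&=&\frac{1+\cos s}{\pi}\int_0^s\frac{2\tan(x/2)-x}{\sin x}\,dx\,.\label{w4}
\ea

Both the weights \eq{gxy} are strictly positive for $0<\psi<\pi$. For $g_Y$ this follows from $h\leq(1-y)/(2y)$ if $n=2$, and from $2\tan(x/2)>x$ if $n=1$. Since $h>0$, we then have $g=(h+ng_Y)/(n+1)>0$. Finally, denoting $d/d\psi$ by a dot, we have
\be
n\sin\psi\,\dot g_X=-2\int_\psi^\pi g\sin\psi\,d\psi<0\,,
\ee
which together with $g_X(\pi)=0$ gives $g_X>0$.

Equations \eq{eqY} and \eq{eqX} imply
\be
g_XX+g_YY=g(D_\psi+2)\bar\nu+n(g_XD_\psi\bar\mu-\bar\mu D_\psi g_X)\,.
\ee
We multiply this relation by $\sin\psi$ and integrate by parts. The result is the integral of $\bar\nu w\sin\psi$ plus the boundary values of
\be\label{bt}
\sin\psi\,\big(g\dot{\bar\nu}-\dot g\bar\nu+ng_X\dot{\bar\mu}-n\dot g_X\bar\mu\big)\,.
\ee
At the horizon, $g$ and $g_X$ diverge logarithmically, while $\sin\psi\,\dot g$ and $\sin\psi\,\dot g_X$ both tend to $-1/(n+1)$. Hence, the expression \eq{bt} tends to $(\bar\nu+n\bar\mu)/(n+1)$, which is zero by Eq. \eq{hor2}. This is where the horizon area enters.

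Near $\psi=\pi$ the functions $g$ and $g_X$ are $O(s^2)$, and their derivatives are $O(s)$. In Appendix C we prove that the Einstein equations force $\dot{\bar\nu}$ and $\dot{\bar\mu}$ to be $O(1/s)$. Thus, the expression \eq{bt} vanishes there as well. We obtain the exact sum rule
\be\label{sum}
\int_0^\pi\bar\nu\,w\sin\psi\,d\psi={\cal I}:=\int_0^\pi(g_XX+g_YY)\sin\psi\,d\psi\,,
\ee
in which ${\cal I}\geq0$.

\subsection{The inequality}

Let $\psi_1<\pi$, and let $P_1$ be the integral of $w\sin\psi$ over $(0,\psi_1)$. Since $\alpha=T_oe^\nu w\sin\psi$, Jensen's inequality gives
\be
\ln\frac{\tau(\theta)}{T_o}\geq\ln P_1+\frac{1}{P_1}\int_0^{\psi_1}\nu\,w\sin\psi\,d\psi\,.
\ee
Taking the average, letting $\psi_1\to\pi$, and using Eqs. \eq{tau} and \eq{sum}, we derive our main result,
\be\label{main}
T_{\max}\geq\exp\av{\ln\tau}\geq T_o\,e^{\cal I}\geq T_o\,.
\ee
In terms of the horizon area it reads
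\be\label{area}
A\leq2\pi^2T_{\max}^3\quad(n=2)\,,\qquad A\leq\frac{16}{\pi}T_{\max}^2\quad(n=1)\,.
\ee
In four dimensions this means that $T_{\max}\geq\pi M_{\rm irr}$, where $M_{\rm irr}=R_o/2$ is the irreducible mass. Note that Eq. \eq{main} bounds not only the longest time, but also the geometric mean of $\tau$ over the horizon.

\subsection{The case of equality}

Suppose that $\exp\av{\ln\tau}=T_o$, which is the case if $T_{\max}=T_o$. Then ${\cal I}=0$, and hence $X=Y=0$ for all $\psi$. It follows that $R_{\theta\theta}=0$, so the Maxwell field vanishes (see Eq. \eq{max}). It also follows that ${\cal J}_a=0$, so the functions $\Omega^i$ are constant and can be removed by a shift of the angles. Further, $\mu_{,\theta}=0$. Equation \eq{eqX} and regularity at the horizon then imply that $\mu$ is constant.

For $n=2$, the condition ${\cal D}=0$ implies (see Appendix B) that $\hh$ is diagonal, with $\hh_{\phi\phi}=e^{2p(\psi)}\tan(\theta/2)$. The vacuum equations \eq{RIJ} give $D_\psi p=0$, so $p$ is constant. For $n=1$ we put $p=0$.

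By Eq. \eq{axis}, $\nu-\mu$ equals $p$ at $\theta=0$ and $-p$ at $\theta=\pi$. On the horizon, $\nu=-n\mu$ is constant. Hence, $p=\mu=0$, and $G$ is the undistorted matrix. Finally, Eq. \eq{Rnull} determines the derivatives of $\sigma$ from $G$ wherever $\cos^2\psi\neq\cos^2\theta$, so that $\nu=0$. Thus, equality in Eq. \eq{area} holds if and only if the interior is that of a Schwarzschild ($n=1$) or a Schwarzschild-Tangherlini ($n=2$) black hole.

\subsection{Multipole distortions}

For the metric \eq{asp} we have $\mu_{,\theta}=-(\hu+\hw)_{,\theta}/2$ and ${\cal D}=\av{(\hu-\hw)_{,\theta}^2}/2$, so that
\be
X=Y=2\av{\hu_{,\theta}^2+\hu_{,\theta}\hw_{,\theta}+\hw_{,\theta}^2}\,.
\ee
Let $A_l$ and $B_l$ be the coefficients of $P_l(\cos\psi)P_l(\cos\theta)$ in $\hu$ and $\hw$. Then
\be
{\cal I}=\sum_{l\geq1}\frac{2l(l+1)}{2l+1}\,I_l\,(A_l^2+A_lB_l+B_l^2)\,,
\ee
where $I_l=\int_0^\pi gP_l^2(\cos\psi)\sin\psi\,d\psi>0$. In particular, $I_1=2/15$ and $I_2=26/315$. The dipole-monopole distortion of \cite{ASP} has $A_1=a_1$ and $B_1=0$, and the quadrupole-quadrupole one has $A_2=B_2=2a_2/3$. For these distortions we find, respectively,
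\be\label{ex}
T_{\max}\geq R_o\,e^{8a_1^2/45}\,,\qquad T_{\max}\geq R_o\,e^{416a_2^2/1575}\,.
\ee

These exponents provide a check of the sum rule. In the explicit solution of \cite{ASP}, the terms of $\nu$ which are linear in the moments drop out of the left hand side of Eq. \eq{sum}. The quadratic terms are
\be\label{quad}
\tfrac12a_1^2\varrho^2\,,\qquad\tfrac34a_2^2\varrho^2(8\cos^2\psi\cos^2\theta+\varrho^2)\,,
\ee
and their integrals reproduce the exponents in Eq. \eq{ex}.

\section{Proper time from a given point of the horizon}

The bound \eq{main} leaves open the possibility that the singularity comes close to a large part of the horizon and stays far from the rest. In this Section we exclude this possibility. The letters $c$ and $C$ denote positive constants, which may change from line to line, but depend neither on the black hole nor on the point considered.

Let a prime denote the derivative $\partial_\psi\pm\partial_\theta$ along a null ray. Let $\Lambda=\ln\varrho-f$, where $f$ is any of $\ln N$, $\frac12\ln H_{\phi\phi}$, and $\frac12\ln H_{\chi\chi}$. The null energy condition gives (see Appendix A)
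\be\label{null}
2\varrho'(\sigma+\Lambda)'\geq\varrho''+\frac{n+1}{n}\,\varrho\,\Lambda'^2\,.
\ee
We fix a point $(0,\theta_0)$ on the horizon. Exchanging the axes if necessary, we can take $0<\theta_0\leq\pi/2$. Consider a point $q=(\psi_q,\theta_0)$ with $\theta_0/4\leq\psi_q\leq\theta_0/2$. We shall apply Eq. \eq{null} to three null rays which meet at $q$.

The first ray comes to $q$ from the point $(0,\theta_0-\psi_q)$. On this ray $\varrho'=\sin(\psi+\theta)>0$. For $f=\ln N$, Eq. \eq{null} shows that $\alpha\sqrt{\det H/\varrho'}$ does not decrease. Its initial value is given by Eqs. \eq{lam} and \eq{hor}. Thus,
\be\label{past}
\big(\alpha\sqrt{\det H}\big)_q\geq c\,R_o^{n+1}\theta_0\,.
\ee

The other two rays, $\Gamma_0$ and $\Gamma_\pi$, go from $q$ to the axes $\theta=0$ and $\theta=\pi$. They cover the angles $\ell=\theta_0$ and $\ell=\pi-\theta_0$, and they end at $\psi_e=\ell+\psi_q<\pi$. In Appendix D we construct on each ray a weight $m(\psi)$, such that
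\be\label{mw}
0\leq m\leq\frac C\ell\,,\qquad\int m\,d\psi=\frac{n+1}{n}\,,
\ee
and
\ba\label{ray}
\int m\,\sigma\,d\psi&\geq&\frac{\sigma_q}{n}+f_q+\ln\frac{\sin\psi_e}{\varrho_q}\non\\
&-&\frac{n+1}{2}\ln\frac{\sin^2(\psi_e/2)}{\varrho_q}-C\,.
\ea
Here $f=\frac12\ln H_{\phi\phi}$ for $\Gamma_0$, and $f=\frac12\ln H_{\chi\chi}$ for $\Gamma_\pi$.

Up to bounded factors, $\varrho_q$ equals $\theta_0^2$, and $\sin\psi_e$ equals $\theta_0$ on both the rays. Similarly, $\sin(\psi_e/2)$ is of order $\theta_0$ on $\Gamma_0$ and of order one on $\Gamma_\pi$. We add the two inequalities \eq{ray} and use $H_{\phi\phi}H_{\chi\chi}\geq(\det H)^{2/n}$. The sum of the right hand sides is at least
\be
\frac2n\ln\big(\alpha\sqrt{\det H}\big)_q+(n-1)\ln\theta_0-C\,.
\ee
Since $2/n+n-1=2$ for both values of $n$, Eq. \eq{past} gives
\be
\int_{\Gamma_0\cup\Gamma_\pi}m\,\sigma\,d\psi\geq\frac{2(n+1)}{n}\ln R_o+2\ln\theta_0-C\,.
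\ee
The total weight is $2(n+1)/n$. Hence, by Jensen's inequality,
\be\label{jen}
\int_{\Gamma_0\cup\Gamma_\pi}m\,\alpha\,d\psi\geq c\,R_o\,\theta_0^{\,n/(n+1)}\,.
\ee

We now integrate Eq. \eq{jen} over $\psi_q\in[\theta_0/4,\theta_0/2]$. Each of the two rays sweeps out a strip in the future of $(0,\theta_0)$, and $d\psi\,d\psi_q$ becomes the coordinate area element $d\psi\,d\theta$ of this strip. A line of constant $\theta$ meets the strip in a timelike segment, whose length cannot exceed $T(\theta_0)$. The integral of $\alpha$ over the strip is therefore at most $\ell\,T(\theta_0)$. By Eq. \eq{mw}, the integral of the left hand side is at most $C\,T(\theta_0)$. Thus, for every $\theta$,
\be\label{point}
T(\theta)\geq c\,R_o\,(\sin\theta)^{(2n+1)/(n+1)}\,.
\ee
The exponent is $5/3$ in five dimensions and $3/2$ in four.

It follows that the points with $T(\theta)<\varepsilon R_o$ lie in two small regions around the axes. Whatever the distortion, they occupy at most a fraction $C\varepsilon^{6/5}$ of the horizon area in five dimensions, and $C\varepsilon^{4/3}$ in four.

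\section{Proper time from a point on the axis}

The bound \eq{point} degenerates on the axes. It is natural to ask whether $T(0)/R_o$ can really be small. The examples of \cite{ASP} do not decide this. Indeed, the segment $\theta=\pi/2$, $\pi/2<\psi<\pi$ lies in the future of every point of the horizon. According to Eq. \eq{quad}, its length in units of $R_o$ grows without bound as $|a_1|$ or $|a_2|$ grows. Thus, in the limit where the axial time $\tau$ vanishes, an observer who leaves the axis can live arbitrarily long.

We shall use instead the field of a semi-infinite rod which lies along the axis $\theta=0$ and ends close to the horizon. In the metric \eq{asp} we take $r_o=1$ and
\be
\hu=U+b\,,\quad\hw=U-b\,,\quad U=\epsilon\ln(P+Q)\,,
\ee
where $b$ is a constant, $\epsilon=1/6$, and
\ba
P^2&=&1+\delta-\cos(\psi-\theta)\,,\non\\
Q^2&=&1+\delta-\cos(\psi+\theta)\,,\qquad0<\delta\leq1\,.
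\ea
The function $U$ solves $D_\psi U=D_\theta U$, and it is analytic in $\cos\psi$ and $\cos\theta$ on the closed square $0\leq\psi,\theta\leq\pi$. We write
\be
\lambda=\ln\Big(\frac12\cos\frac\psi2\Big)-U\,,\qquad\sigma=\lambda+3\gamma\,.
\ee
For this metric the vacuum equation \eq{Rnull} reads
\be
2(\ln\varrho)'\sigma'=6\lambda'^2-(4\cot\psi\mp2\cot\theta)\lambda'-\tfrac32\,,
\ee
which is equivalent to
\be\label{gam}
\varrho'\gamma'=\varrho\,U'^2+\sin\theta\;U'\,.
\ee
The ratio $U'/\varrho'$ is smooth, and so is $\gamma$.

Equation \eq{gam} shows that $\gamma$ takes constant values $\gamma_0$ and $\gamma_\pi$ on the axes, and that $\gamma-U$ is constant on the horizon. Hence,
\be
\gamma_\pi-\gamma_0=K:=\frac\epsilon2\ln\frac{2+\delta}{\delta}\,.
\ee
The conditions \eq{axis} are $3\gamma_0=-b$ and $3\gamma_\pi=b$. They are satisfied if we choose $b=3K/2$ and $\gamma_0=-K/2$. Equation \eq{hor} then gives
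\be\label{Rrod}
R_o=e^{\gamma_0-U(0,0)}=e^{\gamma_0}(4\delta)^{-\epsilon/2}\,.
\ee

The future of the point $(0,0)$ is the region $u:=\psi-\theta>0$. Each of its points is reached from the axis $\theta=0$ by a ray of constant $u$. On such a ray $P$ is constant, $QQ'=\varrho'$, and $2\varrho=Q^2-P^2\geq0$. Equation \eq{gam} becomes
\be
\gamma'=\frac{\epsilon^2}{2}\Big[\ln\frac{(P+Q)^2}{4PQ}\Big]'+\frac{\epsilon\,(Q-P)}{2Q\sin\psi}\,.
\ee
The ray starts at $\psi=u$, where $Q=P$. Therefore,
\be
\gamma-\gamma_0\leq\frac{\epsilon^2}{2}\ln\frac QP+\frac\epsilon2\ln\frac{\tan(\psi/2)}{\tan(u/2)}\,.
\ee
We have $Q\leq\sqrt3$, $P\geq\sqrt2\,u/\pi$, and $e^{-U}\leq P^{-\epsilon}$. Also, $\cos(\psi/2)\tan^{3\epsilon/2}(\psi/2)\leq1$. Combining these estimates we derive, uniformly in $\delta$,
\be
\alpha\leq Ce^{3\gamma_0}u^{-(5\epsilon+3\epsilon^2)/2}=Ce^{3\gamma_0}u^{-11/24}\,.
\ee

Both $u$ and $\psi+\theta$ are non-decreasing along a causal curve, whose length is $\int\alpha\,[du\,d(\psi+\theta)]^{1/2}$. Since $u^{-11/12}$ is integrable, the Cauchy-Schwarz inequality gives $T(0)\leq Ce^{3\gamma_0}$. Together with Eq. \eq{Rrod} this implies
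\be\label{rod}
T(0)\leq C\,\delta^{1/6}R_o\,.
\ee
Thus, as $\delta\to0$, {\em every} observer who enters these regular vacuum black holes on the axis $\theta=0$ meets the singularity within a vanishing fraction of $T_o$. In five dimensions the factor which depends on $\theta$ in Eq. \eq{point} cannot be replaced by a constant.

\section{Summary of Results and Discussion}

In this paper we studied the proper time of fall inside 4- and 5-dimensional distorted black holes with spherical horizons. We found that distortion, rotation, and electromagnetic fields can redistribute this time over the horizon, but they cannot reduce its geometric mean. At a given horizon area, the undistorted, static, neutral black hole has the smallest value of $T_{\max}$, and no other interior attains it. The sum rule \eq{sum} bounds the excess from below by an integral of non-negative terms.

We also determined where the singularity can come close to the horizon. The conclusion of \cite{ASP} is correct on the symmetry axes, even when all the observers are taken into account (see Eq. \eq{rod}). Away from the axes, Eq. \eq{point} keeps the singularity at a distance comparable to the horizon radius. This applies, in particular, to the 4-dimensional caged black holes of \cite{FS}, however close their poles are to merging. We do not claim that the exponent in Eq. \eq{point} is optimal.

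The horizon topology matters. For a lens space horizon $L(p,q)$, our results apply to the covering space and give $pA\leq2\pi^2T_{\max}^3$. For an $S^1\times S^2$ horizon there is no such bound, because the area of a uniform black string grows with its length while its proper time stays fixed.

Two questions remain open. First, for general 5-dimensional solutions and for general Einstein-Maxwell solutions we assumed, rather than proved, that the interior is smooth for $\psi<\pi$. Second, our derivation relies on Eq. \eq{rho}, which is special to space-times with $n+1$ commuting Killing vectors. It does not cover the 5-dimensional compactified black hole, whose rotational symmetry is $SO(3)$.

\appendix

\section{The Ricci tensor}

Let $g_{ab}=e^{2\sigma}\mathrm{diag}(-1,1)$, and let $\nabla_a$ be its covariant derivative. The Ricci tensor of the block diagonal metric \eq{met} is given by the standard expressions
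\ba
R_{ab}&=&e^{-2\sigma}(\sigma_{,\psi\psi}-\sigma_{,\theta\theta})g_{ab}-\nabla_a\nabla_b\ln\varrho\non\\
&-&\tfrac14\,\mathrm{tr}\,(G^{-1}G_{,a}G^{-1}G_{,b})\,,\label{Rab}\\
R^I{}_J&=&-\frac{1}{2\varrho}\nabla^a(\varrho\,G^{-1}\nabla_aG)^I{}_J\,.\label{RIJ}
\ea
In the frame dual to $(dt,\,d\phi^i+\Omega^idt)$ we have
\be\label{M}
G^{-1}G_{,a}=\begin{pmatrix}2N_{,a}/N&N^{-2}\Omega_{,a}^TH\\ \Omega_{,a}&H^{-1}H_{,a}\end{pmatrix},
\ee
which gives Eq. \eq{Q}. Equations \eq{Rhh} and \eq{Rpp} follow from Eq. \eq{Rab}, because
\ba
\nabla_\psi\nabla_\psi f&=&f_{,\psi\psi}-\sigma_{,\psi}f_{,\psi}-\sigma_{,\theta}f_{,\theta}\,,\non\\
\nabla_\theta\nabla_\theta f&=&f_{,\theta\theta}-\sigma_{,\psi}f_{,\psi}-\sigma_{,\theta}f_{,\theta}\,.
\ea
Equation \eq{Rtt} follows from Eqs. \eq{RIJ} and \eq{M} and from $\Rtt=R^t{}_t-\Omega^iR^t{}_i$.

For the null vector $\partial_\psi\pm\partial_\theta$, Eq. \eq{Rab} gives
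\be\label{Rnull}
R_{\pm\pm}=2(\ln\varrho)'\sigma'-(\ln\varrho)''-\tfrac14\,\mathrm{tr}\,(G^{-1}G')^2\,.
\ee
The operator $\frac12G^{-1}G'$ is symmetric with respect to $G$, and its trace is $(\ln\varrho)'$. Its diagonal element along $\hat t$, $\partial_\phi$, or $\partial_\chi$ is $f'$, where $f$ is the corresponding function of Section V. The complementary $n\times n$ block has the trace $\Lambda'$. Hence,
\be
\tfrac14\,\mathrm{tr}\,(G^{-1}G')^2\geq\big[(\ln\varrho)'-\Lambda'\big]^2+\frac{\Lambda'^2}{n}\,.
\ee
Together with $R_{\pm\pm}\geq0$ this gives Eq. \eq{null}.

In a suitable normalization, the Einstein-Maxwell equations are
\be
R_{\mu\nu}=2F_{\mu\kappa}F_\nu{}^\kappa-\frac{g_{\mu\nu}}{n+1}F_{\kappa\rho}F^{\kappa\rho}\,.
\ee
They are not affected by a Chern-Simons term. Let $E_I=F_{\hat\psi\hat I}$ and $B_I=F_{\hat\theta\hat I}$ be the components in an orthonormal frame. Then $F_{\kappa\rho}F^{\kappa\rho}=2(B^2-E^2)$, and
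\ba\label{max}
&&\alpha^{-2}R_{\theta\theta}=\frac{2}{n+1}\,(E^2+nB^2)\,,\non\\
&&\alpha^{-2}R_{\theta\theta}-\Rtt=2(B^2-B_{\hat t}^2+E_{\hat t}^2)\,.
\ea
This proves Eq. \eq{ec}. We also have $R^I{}_I=0$, in agreement with Eq. \eq{rho}.

\section{Positivity of ${\cal D}$}

Let $n=2$, so that $H=2e^{2\lambda}\sin\theta\,\hh$. For $0<\theta\leq\pi/2$ we define $p$ and $\zeta$ by
\be
\hh_{\phi\phi}=e^{2p}\tan\frac\theta2\,,\qquad\zeta=\hh_{\phi\chi}/\hh_{\phi\phi}\,.
\ee
Then
\be
{\cal S}_\theta=2\Big(p_{,\theta}+\frac{1}{2\sin\theta}\Big)^2+\frac12\hh_{\phi\phi}^2\zeta_{,\theta}^2\,.
\ee
The condition \eq{axis} gives $p=\sigma-\lambda$ at $\theta=0$. The cross term in ${\cal S}_\theta$ integrates to $p|_{\pi/2}-p|_0$, and its axis value cancels the term $(\sigma-\lambda)|_0$ in Eq. \eq{D}. Thus, this half of the interval contributes to ${\cal D}$ the amount
\be
p|_{\pi/2}+\int_0^{\pi/2}\Big(p_{,\theta}^2+\frac14\hh_{\phi\phi}^2\zeta_{,\theta}^2\Big)\sin\theta\,d\theta\,.
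\ee
The other half gives the same expression with $\phi\leftrightarrow\chi$ and $\theta\to\pi-\theta$. Since $\det\hh=1$, the two terms at $\theta=\pi/2$ add up to
\be
\tfrac12\ln(\hh_{\phi\phi}\hh_{\chi\chi})=\tfrac12\ln(1+\hh_{\phi\chi}^2)\geq0\,.
\ee
Hence, ${\cal D}\geq0$. If ${\cal D}=0$, then $\hh_{\phi\chi}$ vanishes at $\theta=\pi/2$, and $\zeta$ and its counterpart are constant. Thus, $\hh$ is diagonal. For a diagonal $\hh$ we can use $p$ on the whole interval, and ${\cal D}=2\av{p_{,\theta}^2}$. So ${\cal D}=0$ also implies $p_{,\theta}=0$.

\section{The averages near $\psi=\pi$}

Let $Z=\av{\sigma+n\lambda}$ and $L=\av{\lambda}$. Equation \eq{Q} gives
\ba
\csc^2\psi-{\cal Q}_\psi&=&1+2n\cot\psi\,\lambda_{,\psi}\non\\
&-&n(n+1)\lambda_{,\psi}^2-{\cal S}_\psi-{\cal J}_\psi\,.
\ea
The average of the sum of Eqs. \eq{Rpp} and \eq{Rtt} is therefore
\be\label{Z}
\ddot Z-\cot\psi\,\dot Z=-{\cal C}\,,
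\ee
where
\be
{\cal C}=\av{n(n+1)\lambda_{,\psi}^2+{\cal S}_\psi+{\cal J}_\theta+R_{\psi\psi}+\alpha^2\Rtt}\,.
\ee
The null energy condition implies $R_{\psi\psi}+\alpha^2\Rtt\geq0$, so that ${\cal C}\geq\dot L^2$.

Let ${\cal E}:=X+{\cal C}$. Equations \eq{eqY}, \eq{eqX}, and \eq{Z} give
\be
{\cal E}=2\cot\psi\,\dot Z+2Z-2(n+1)L+\frac{n+1}{n}\,.
\ee
Differentiating this expression, we find $\dot{\cal E}=-2\cot\psi\,{\cal C}-2(n+1)\dot L$. Hence, for $\psi\geq\pi/2$,
\ba
\frac{d}{d\psi}({\cal E}\sin^2\psi)&=&X\sin2\psi-2(n+1)\dot L\sin^2\psi\non\\
&\leq&2(n+1)({\cal E}\sin^2\psi)^{1/2}\,.
\ea
It follows that ${\cal E}\sin^2\psi$ is bounded. With $s=\pi-\psi$, this gives ${\cal C}=O(s^{-2})$ and $\dot L=O(s^{-1})$. Equation \eq{Z} states that the derivative of $\dot Z/\sin\psi$ is $-{\cal C}/\sin\psi$, so $\dot Z=O(s^{-1})$ as well. The derivative of $\ln\alpha_o$ obeys the same estimate. Thus, $\dot{\bar\nu}$ and $\dot{\bar\mu}$ are $O(s^{-1})$, and $\bar\nu$ and $\bar\mu$ grow at most logarithmically.

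\section{The estimate on a null ray}

We prove Eqs. \eq{mw} and \eq{ray} for $\Gamma_0$, using only $\psi_q\leq\ell/2$ and $\psi_e<\pi$. The result for $\Gamma_\pi$ follows by exchanging the axes.

On the ray, $\psi+\theta=\psi_e$, and $v:=\theta-\psi$ decreases from $v_0=\ell-\psi_q$ to $-\psi_e$. Let $z=\sin(v/2)/\sin(\psi_e/2)$. This variable decreases from a value $z_0\in(0,1)$ to $-1$, and
\be
\varrho=(1-z^2)\sin^2\frac{\psi_e}{2}\,,\quad\varrho'=\sin v\,,\quad\varrho''=-2\cos v\,.
\ee
We define
\be
k=\begin{cases}z/(nz_0)\,,&z\geq0\,,\\ z\,,&z\leq0\,,\end{cases}\qquad m=-k'\,.
\ee
The function $k$ decreases from $1/n$ to $-1$, and $m\leq1/\sin(v_0/2)\leq C/\ell$. This proves Eq. \eq{mw}.

The ratio $k/\varrho'$ is positive and bounded, although $\varrho'$ changes its sign. We multiply Eq. \eq{null} by $k/(2\varrho')$ and integrate it along the ray. Integration by parts gives
\be
\int k\sigma'\,d\psi=\int m\,\sigma\,d\psi-\frac{\sigma_q}{n}-\sigma_e\,.
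\ee
At the end point, Eq. \eq{axis} implies $\sigma_e=\ln\sin\psi_e-\Lambda_e$, and we write $\Lambda_e=\Lambda_q+\int\Lambda'd\psi$. Thus,
\ba
&&\int m\,\sigma\,d\psi\geq\frac{\sigma_q}{n}-\Lambda_q+\ln\sin\psi_e+\int\frac{k\varrho''}{2\varrho'}\,d\psi\non\\
&&\qquad+\int\Big[\frac{n+1}{2n}\frac{k\varrho}{\varrho'}\Lambda'^2-(1+k)\Lambda'\Big]d\psi\,.\label{step}
\ea

On each part of the ray, $k$ is a positive multiple of $\sin(v/2)$. Since $2\cot v=\cot(v/2)-\tan(v/2)$, we have $k\cot v\leq dk/dv$. The first integral on the right hand side is therefore
\be
-\frac12\int_{-\psi_e}^{v_0}k\cot v\,dv\geq-\frac{n+1}{2n}\,.
\ee
Completing the square, we find that the second integral is at least $-nJ/[2(n+1)]$, where
\ba
J&=&\int\frac{(1+k)^2\varrho'}{k\varrho}\,d\psi=\int_{-1}^{z_0}\frac{(1+k)^2}{k}\frac{2z\,dz}{1-z^2}\non\\
&\leq&2+\frac{(n+1)^2}{n}\ln\frac{1+z_0}{1-z_0}\,.
\ea
Finally,
\be
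\frac{1+z_0}{1-z_0}\leq\frac{4}{1-z_0^2}=\frac{4\sin^2(\psi_e/2)}{\varrho_q}\,.
\ee
Substituting these estimates and $\Lambda_q=\ln\varrho_q-f_q$ into Eq. \eq{step}, we obtain Eq. \eq{ray}.

\end{document}
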